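\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}

\title{The Tammes problem for twenty points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Tammes problem asks for $N$ points on a sphere whose smallest mutual distance is as large as possible. Musin and Tarasov solved it for $N=13$ (the strong thirteen spheres problem) and later for $N=14$.

We solve the problem for $N=20$. The arrangement found by van der Waerden in 1952 is optimal, and it is unique apart from the positions of two loose points. The proof rests on area estimates for the Delaunay triangulation and on the known list of the fifteen fullerenes with 36 vertices.
\end{abstract}

\section{Introduction}

\subsection{Spheres touching a sphere}

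No more than twelve nonoverlapping unit spheres can touch a given unit sphere in ${\mathbb R}^3$. This was proved by Sch\"utte and van der Waerden \cite{SW2}; see also Leech \cite{Lee}. A finer question is how large $N$ equal nonoverlapping spheres can be if all of them touch the unit sphere. For $N=13$ this is the strong thirteen spheres problem, settled by Musin and Tarasov \cite{MT13}.

\subsection{The Tammes problem}

Write $|AB|$ for the angular distance between $A,B\in{\mathbb S}^2$. For a finite set $X\subset{\mathbb S}^2$ let $\psi(X)$ be the least distance between two of its points, and put
$$d_N:=\max\{\psi(X): |X|=N\}.$$
The question above amounts to finding $d_N$, which is the {\it Tammes problem}.

The cases $N\le12$ are due to Fejes T\'oth \cite{FT}, Sch\"utte and van der Waerden \cite{SW1}, and Danzer \cite{Dan}. Robinson \cite{Rob} settled $N=24$ by sharpening the area bound of Fejes T\'oth. Musin and Tarasov settled $N=13$ and $N=14$ by a computer enumeration of irreducible contact graphs \cite{MT13,MT14}. The case $N=15$ is the subject of a 2026 preprint \cite{T15}, which we know only from its citation in \cite{CLL}. For $N=16,17$ there are semidefinite programming bounds \cite{BV}. To our knowledge no case with $16\le N\le23$ has been solved.

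\subsection{The Tammes problem for $N=20$}

All angles and lengths are measured in degrees. Let $c=0.676477138\ldots$ be the largest root of
$$21c^3-9c^2-5c+1=0,$$
and put $d=\delta_{20}:=\arccos c\approx47.431036$. The regular triangle with side $d$ has angle $\alpha:=\arccos\frac c{1+c}\approx66.202141$.

The arrangement $P_{20}$ of van der Waerden \cite{vdW} is built as follows, with indices modulo 3. Place three arcs $E_iF_i$ of length $d$ on the equator with their midpoints $120^\circ$ apart. In the northern hemisphere erect the regular triangles $E_iF_iA_i$, and attach to them the regular triangles $E_iA_iB_i$ and $F_iA_iB_{i+1}$. Let $A_i',B_i'$ be the mirror images of $A_i,B_i$ in the equator. We call these 18 points the {\it belt}. The last two points are the poles $Q,Q'$.

\medskip
\noindent{\bf Remark.} The two descriptions of $B_i$ agree because
\begin{equation}\label{close}
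h_0+d/2=60,\qquad\mbox{where }\tan h_0=\tan d\,\cos(180-2\alpha).
\end{equation}
Indeed, (\ref{close}) reads $(1+3c)\sin d=\sqrt3\,(5c^2-1)$, and squaring gives the cubic above multiplied by $2c+1$. The latitudes of $A_i$ and $B_i$ are about $42.36$ and $32.94$, and $\psi(P_{20})=\delta_{20}$. The poles are farther than $47.6$ from the belt, so they can be moved a little.

\section{Main theorem}

\begin{thm}
We have $d_{20}=\delta_{20}$. Up to isometry, every optimal arrangement of $20$ points consists of the belt of $P_{20}$ and one point in each of the two hexagons that the belt leaves around the poles.
\end{thm}

Thus the largest radius of twenty equal nonoverlapping spheres touching the unit sphere is $\sin\frac d2/(1-\sin\frac d2)\approx0.6728$.

Estimating the areas of Delaunay triangles is the method of Fejes T\'oth \cite{FT}, and combining it with the angle sums at the vertices is Robinson's idea \cite{Rob}. Graphs of short edges appear in \cite{SW2,Lee}, and sharing a fixed budget among the parts of a planar graph is familiar from Hales \cite{Hal}. For $N=20$ our area estimate is not sharp. We use it to determine the triangulation and its approximate shape, and we finish with a separate exact inequality. The only computer-based input is the published number of fullerenes with 36 vertices.

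\subsection{Basic definitions}

From now on $|X|=20$ and $\psi(X)\ge d$. We write $a_+=\max(a,0)$ and $a_-=\max(-a,0)$.

\medskip
\noindent{\bf The functions $x,y,e$.} The spherical square with side $d$ has diagonal $D\approx69.332$, where $\cos^2(D/2)=c$, and angle $\sigma\approx101.1266$. For $d\le\ell\le D$ let the triangle with sides $d,d,\ell$ have apex angle $\alpha+x$ and base angles $\alpha-y/2$. Put $e:=x-y$. Then $\cot\frac{\alpha+x}2=c\tan(\alpha-\frac y2)$ and
\begin{equation}\label{der}
\frac{dx}{d\ell}=\frac1{\sqrt{1-c+cu}},\qquad \frac{de}{dx}=u,\qquad\mbox{where } u:=1-\frac{2c}{1+\cos\ell}.
\end{equation}
Here $u$ decreases from $\frac{1-c}{1+c}<0.193$ to $0$. So $0.568\le d\ell/dx\le0.674$, and $e$ is increasing and concave both in $x$ and in $y$. The notation $e(\cdot)$ always refers to the variable $x$.

Put $K:=6\alpha-360\approx37.2128$. We need four sets of values, given here to four decimals.
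$$
\begin{array}{c|l|r|r|r}
i&\mbox{defined by}&x_i&y_i&e_i\\ \hline
1&y_1=K-y_4&7.2141&5.9352&1.2789\\
2&y_2=K-y_3&14.0116&11.7520&2.2596\\
3&x_3=360-5\alpha&28.9893&25.4609&3.5284\\
4&\ell=D&34.9245&31.2777&3.6468
\end{array}
$$
Note that $\sigma=\alpha+x_4=2\alpha-y_4$ and $x_4-x_3=y_1$. Put
$$q:=e_2+e_3\approx5.7880,\qquad t_0:=q-e_1-e_4\approx0.8623,\qquad \mu:=0.22,$$
$$t=t(x):=t_0\,(x-x_3)_+/y_1,\qquad \bar a:=\min(a,x_3).$$
We have $0.1452<t_0/y_1<0.1453$. Let $f$ be the concave piecewise linear function with nodes $(0,0)$ and $(y_i,e_i)$ that is constant after $y_4$. Then $e\ge f(y)$ and $\mu y\ge f(y)$. We often use that a nondecreasing concave function vanishing at $0$ is subadditive.

\medskip
\noindent{\bf Cells and corners.} The caps of radius $d/2$ centred at $X$ cover more than $0.84$ of the sphere, while a cap of radius $90+d/2$ covers less than $0.71$. So $X$ lies in no closed hemisphere. Triangulating the faces of its convex hull gives a Delaunay triangulation $T$ of ${\mathbb S}^2$ with 36 triangles.

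An edge of $T$ is {\it short} if its length is at most $D$, and {\it long} otherwise. A short edge has values $x,y,e,t$. Deleting the long edges merges the triangles into {\it cells}. A cell made of $n$ triangles is {\it triangular} if $n=1$, a {\it quadrilateral} if $n=2$, and {\it large} if $n\ge3$. A {\it corner} is a sector at a vertex between consecutive short edges. If a cell has $k$ sides, counted with multiplicity, then it has $k$ corners, and $k\le n+2$.

For a corner of a triangular cell let $\xi$ be the $x$-value of the opposite side. For any other corner let $\xi:=x_4$. If the sides of the corner have values $y,y'$, define its {\it remainder} $\rho$ by
\begin{equation}\label{rem}
\mbox{angle of the corner}=\alpha+\xi-(y+y')/2+\rho .
\end{equation}

\medskip
\noindent{\bf The graph $G$.} Take all short edges, and add one of the two diagonals in each quadrilateral. Either choice is allowed. A {\it diagonal} is a purely combinatorial edge with the values $x_4,y_4,e_4,t_0$, and the corners at its two ends are called {\it split}. The resulting plane graph is $G$.

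\medskip
\noindent{\bf The graphs $\Gamma^{(i)}$.} The {\it link} of a vertex in a triangulation is the cycle of its neighbours. We define four triangulations with degrees 5 and 6.

$\Gamma^{(0)}$ is the triangulation of $P_{20}$. The link of $A_i$ is $QB_iE_iF_iB_{i+1}$, the link of $A_i'$ is $Q'B_i'E_iF_iB_{i+1}'$, and the other six triangles are $B_iB_i'E_i$ and $B_iB_i'F_{i-1}$. The vertices of degree 6 are $Q,Q',B_i,B_i'$.

$\Gamma^{(1)}$ arises from $\Gamma^{(0)}$ by replacing the edge $B_1B_1'$ with $E_1F_3$.

$\Gamma^{(2)}$ has a cycle $u_1\ldots u_{12}$ of vertices of degree 5. On one side of it lies a path of four vertices, joined respectively to
$$\{u_9,\ldots,u_{12},u_1\},\quad\{u_1,u_2,u_8,u_9\},\quad\{u_2,u_3,u_7,u_8\},\quad\{u_3,\ldots,u_7\}.$$
The other side is the same with all indices shifted by 3.

$\Gamma^{(3)}$ consists of two hexagonal antiprisms with a common base and a pyramid on each of the two free bases.

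\subsection{Main lemmas}

\begin{lemma}
All edges of $T$ are short, and $T$ is isomorphic to $\Gamma^{(0)}$.
\end{lemma}

\begin{lemma}
With the labels of $\Gamma^{(0)}$, the set $X\setminus\{Q,Q'\}$ is congruent to the belt of $P_{20}$.
\end{lemma}

Lemma 2 gives $\psi(X)=d$, and each of $Q,Q'$ lies inside its link. So the two lemmas imply Theorem 1.

\section{Properties of $G$}

\subsection{Geometric properties of the cells}

\begin{prop}\label{tri}
Let a triangle have sides $\ell_i\in[d,D]$, opposite angles $\theta_i$ and remainders $\rho_i$. Then
\begin{gather}
\alpha-\tfrac12\bigl(y(\ell_2)+y(\ell_3)\bigr)\le\theta_1\le\alpha+x(\ell_1),\label{ang}\\
\theta_1+\theta_2+\theta_3\ge3\alpha+\sum_{\rm sides}e+\mu\sum(\rho_i)_-.\label{tarea}
\end{gather}
\end{prop}

\begin{proof}
Regard $\theta=(\theta_1,\theta_2,\theta_3)$ as a function of the sides. We have $\partial_1\theta_1=1/(\sin\ell_2\sin\theta_3)$ and $\partial_2\theta_1=-\cot\theta_3/\sin\ell_2$. Differentiating again gives, in radian measure,
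\begin{equation}\label{mixed}
\partial_1\partial_2\theta=\frac{(-\kappa_1,-\kappa_2,1)}{\sin\ell_1\sin\ell_2\sin\theta_1\sin\theta_2\sin\theta_3},
\end{equation}
where
$$\kappa_1=\frac{\sin\theta_1\cos\theta_2}{\sin\theta_3}=\frac{\cos\ell_2-\cos\ell_1\cos\ell_3}{\sin^2\ell_3}$$
and $\kappa_2$ is obtained by exchanging the indices 1 and 2.

Since $\partial_1\theta_1>0$ and $\partial_2\partial_3\theta_1>0$, we get the lower bound in (\ref{ang}). The upper bound follows from the cosine rule and the inequality
$$\cos\ell_2\cos\ell_3+\sin\ell_2\sin\ell_3\cos\vartheta\le c^2+(1-c^2)\cos\vartheta.$$
This is clear for $\cos\vartheta\le0$, and otherwise follows by applying $2ab\le a^2+b^2$ to both products.

Inequality (\ref{tarea}) says that the vector
$$(\rho_1,\rho_2,\rho_3)=\theta(\ell_1,\ell_2,\ell_3)-\theta(\ell_1,d,d)-\theta(d,\ell_2,d)-\theta(d,d,\ell_3)+2\theta(d,d,d)$$
lies in the convex cone $\{v:\sum v_i\ge\mu\sum(v_i)_-\}$. Integrating twice along the path $s\mapsto(\min(s,\ell_j))_j$, we write this vector as
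$$\sum_{i\ne j}\int_d^{\ell_i}\!\int_d^{\min(s,\ell_j)}\partial_i\partial_j\theta\;ds'\,ds .$$
The integrand is evaluated at the triangle whose sides $i,j,k$ are $s$, $s'$ and $\min(s',\ell_k)$. So it suffices to show that (\ref{mixed}) lies in the cone when $\ell_3$ is the shortest side. In that case
$$\kappa_1+\kappa_2=\frac{\cos\ell_1+\cos\ell_2}{1+\cos\ell_3}\le\frac{2c}{1+c},\qquad
\kappa_1,\kappa_2\le\frac{(1-\cos D)\cos\ell_3}{\sin^2\ell_3}\le\frac{2c}{1+c}.$$
Hence $(\kappa_1)_++(\kappa_2)_+<0.81<1/(1+\mu)$, as required.
\end{proof}

\begin{prop}\label{cell}
Let a cell have $n\ge2$ triangles and $k$ sides, and let $\Theta$ be the sum of all angles of its triangles.
\begin{enumerate}
\item A corner whose sides have values $y,y'$ is at least $\alpha-(y+y')/2$ and at least $\sigma-0.94(y+y')$.
\item $\displaystyle\Theta\ge k\sigma+(2n-k)\frac{90}{\sqrt c}+\sum_{\rm sides}(e+t)+\mu\sum_{\rm corners}\rho_-$.
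\end{enumerate}
\end{prop}

\begin{proof}
Let $A,B\in X$ with $|AB|\le D$. Since $\cos^2(D/2)=c$, every point of the open disc with diameter $AB$ is closer than $d$ to $A$ or $B$. If $|AB|<D$, the same holds for the closed disc, and so $AB$ is an edge of $T$.

\medskip
\noindent{\it The corners.} Consider a corner $AVB$ of the cell that is less than $180$. We claim that $|AB|\ge D$. If the corner contains no long edge, then $AB$ is a long edge. If it contains a long edge and $|AB|<D$, then that edge cannot cross $AB$. It therefore ends in the triangle $AVB$, within distance $D$ of $V$, which is absurd.

So every corner with sides $\ell,\ell'$ is at least $\theta_1(D,\ell,\ell')$. By (\ref{ang}) this gives the first bound in part 1. Put $\zeta(\ell):=\sigma-\theta_1(D,\ell,d)$. As $\partial_2\partial_3\theta_1>0$, the corner is at least $\sigma-\zeta(\ell)-\zeta(\ell')$. Therefore
\begin{equation}\label{neg}
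\sum_{\rm corners}\rho_-\le\sum_{\rm sides}(2\zeta-y)_+.
\end{equation}
With $p=\cos\ell$ and $p_0=\cos D=2c-1$ we have
$$\frac{d\zeta}{d\ell}=\frac{c-pp_0}{\sqrt{1-p^2}\,\sqrt{1-p^2-p_0^2-c^2+2cpp_0}}.$$
This is log-convex in $p$, since the three factors contribute at least $-0.66$, $1$ and $0$ to the second derivative of the logarithm. It is less than $0.869$ at $\ell=D$ and less than $1.117$ at $\ell=d$. As $u$ is concave in $p$, we obtain
\begin{equation}\label{zeta}
2\,d\zeta/d\ell\le1.758+2.47u.
\end{equation}
By (\ref{der}), $dy/d\ell\ge1.197$. Hence $\zeta\le0.94y$, and part 1 is proved.

\medskip
\noindent{\it The angle sum.} Join the circumcentre of a triangle of the cell to the ends of a side $\ell$. Let $\gamma$ be the base angle of the resulting isosceles triangle, taken negative if the side separates the centre from the triangle. Define $\varphi\in(0,180)$ by $\cos\varphi=\cos(\ell/2)\sin\gamma$; this is half the central angle. Put
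$$\Phi(\ell,\gamma):=2\gamma+(2\varphi-180)/\sqrt c .$$
The three values of $\varphi$ in a triangle add up to $180$, so its angle sum is $180/\sqrt c+\sum\Phi$. The function $\Phi$ is odd in $\gamma$, and
$$\partial\Phi/\partial\gamma=2(1-\cos R/\sqrt c),\qquad\mbox{where }\tan R=\tan(\ell/2)/\cos\gamma.$$
This derivative is nonnegative when $R\ge D/2$.

For a long edge $R>D/2$ for all $\gamma$, and the Delaunay condition says that its two angles satisfy $\gamma+\gamma'\ge0$. So its two terms $\Phi$ have a nonnegative sum. For a short side, $\gamma\ge0$ by the first paragraph, and $R>D/2$ because the triangle has a long side. So its term is at least $\Phi_0(\ell)$, the value of $\Phi$ for $\gamma\ge0$ and $R=D/2$. Thus
$$\Theta\ge180n/\sqrt c+\sum_{\rm sides}\Phi_0(\ell).$$
We have $\Phi_0(d)=\sigma-90/\sqrt c\approx-8.298$, $\Phi_0(D)=0$ and $d\Phi_0/d\ell=\sqrt{u/c}$. By (\ref{neg}) it remains to prove that
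\begin{equation}\label{side}
\Phi_0(\ell)-\Phi_0(d)-t\ge e+\mu(2\zeta-y)_+ .
\end{equation}

From (\ref{der}) we get $de/d\ell\le0.652\sqrt u$ and $dy/d\ell\ge1.758(1-u)(1-1.046u)$. With (\ref{zeta}) this gives
$$d(2\zeta-y)/d\ell\le6.07u-1.83u^2\le2.52\sqrt u.$$
Since $0.652+2.52\mu<1.21<1/\sqrt c$, inequality (\ref{side}) holds for $x\le x_3$, where $t=0$.

For $x\ge x_3$ we have $u<0.04$, so $d\Phi_0/dx<0.145<dt/dx$. The left side of (\ref{side}) is then at least its value at $D$, which exceeds $7.4$. Since $\zeta(D)<20.7$, the right side is at most $e_4+\mu(41.4-y_3)<7.2$.
\end{proof}

\subsection{The surplus of a vertex}

For a vertex $v$ of $G$ define the following sums, taken over the edges of $G$ at $v$ or over the corners at $v$:
$$z_v:=\sum x,\qquad r_v:=\sum t,\qquad Z_v:=\sum y+\sum\rho_-,\qquad C_v:=\sum e+\mu\sum\rho_-,$$
$$L_v:=\sum_{\rm unsplit}\xi+\sum\rho_+,\qquad p_v:=\sum_{\rm unsplit}t(\xi).$$
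Add (\ref{rem}) around a vertex of positive degree, and use $\alpha+x_4=2\alpha-y_4$ at the split corners. This gives
\begin{equation}\label{bal}
Z_v=\alpha\deg v-360+L_v .
\end{equation}
The {\it surplus} of $v$ is
$$s_v:=C_v+r_v-p_v-q(\deg v-5).$$

\begin{prop}\label{budget}
$\sum_v s_v<3.865$.
\end{prop}

\begin{proof}
Let $\Theta$ denote the angle sum of the $n$ triangles of a cell. The numbers $\Theta-3\alpha n$ add up to $7200-108\alpha$.

Distribute $\sum(C_v+r_v-p_v)$ among the cells, giving $e+t$ to each side of a short edge. A triangular cell receives $\sum e+\mu\sum\rho_-$, because its $t$-terms cancel. A quadrilateral receives $\sum(e+t)+\mu\sum\rho_-+2e_4$, and $2e_4=4\sigma-6\alpha$. In both cases this is at most $\Theta-3\alpha n$, by Propositions \ref{tri} and \ref{cell}.

A large cell receives $\sum(e+t)+\mu\sum\rho_--kt_0$. It also lowers $\sum(\deg v-5)$, which is 8 for a triangulation, by $3n-k$. Proposition \ref{cell} covers both, since for $n\ge3$ and $k\le n+2$
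$$k\sigma+(2n-k)\tfrac{90}{\sqrt c}-3\alpha n+kt_0-q(3n-k)\ge2.87n-1.65k>0 .$$
Hence $\sum s_v\le7200-108\alpha-8q\approx3.8647$.
\end{proof}

\begin{prop}\label{vert}
Every surplus is nonnegative. If $\deg v\le4$, then $s_v>4$. If $\deg v\ge6$, then $s_v\ge0.09L_v$, and if $\deg v\ge7$, then $s_v\ge2.7$. If $\deg v=5$, then $p_v\le0.675\,C_v$ and
\begin{enumerate}
\item[(a)] $s_v\ge r_v+0.057z_v$ and $s_v\ge0.07Z_v$;
\item[(b)] $s_v\ge r_v-0.383p_v+\max(0.103\bar z_v,\,0.08z_v)$;
\item[(c)] $s_v\ge0.103\bar z_v-0.331$;
\item[(d)] $s_v\ge\min\bigl(2.66,\ 0.115(\sum\bar\xi-x_3)_++0.07\sum(\xi-x_3)_+\bigr)$, with sums over the unsplit corners at $v$.
\end{enumerate}
\end{prop}

\begin{proof}
We omit the subscript $v$. By concavity,
$$C\ge f(Z),\qquad C\ge0.1165Z,\qquad C\ge e(\min(z,x_4)),\qquad C\ge0.1044z.$$
Also $C+r\ge(e_3/y_3)Z\ge0.1385Z$ and $p\le0.025L$. Let $j$ be the number of unsplit corners with $\xi>x_3$, so that $p\le jt_0$.

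\medskip
\noindent{\bf 1. Degree at most 4.} For degree at most 3 we have $s\ge2q-3t_0$. For degree 4 it suffices to show that $p-C\le2t_0$, because $q-2t_0>4$. This is clear if $j\le2$. If $j\ge3$, then $p\le0.1453(L-3x_3)\le1.2+0.146Z$ by (\ref{bal}), and also $p\le3.45$. Averaging with weights $0.79$ and $0.21$ gives $p\le1.68+C$.

\medskip
\noindent{\bf 2. Degree at least 6.} By (\ref{bal}), $s\ge2.7+0.11L$ for degree at least 7, and $s\ge0.1135L-0.635$ for degree 6. The latter is enough if $p>0$, since then $L>x_3$. For $p=0$ we use the following claim: for any edges and any $M\ge0$ with $\sum y+M\ge K$,
\begin{equation}\label{six}
\sum(e+t)+\mu M\ge q+0.09\Bigl(\sum y+M-K\Bigr).
\end{equation}
Let $\lambda>0.09$ be the slope of $f$ on $[y_2,y_3]$. Put $\chi(y)=f(y)-\lambda y$ for $y\le y_2$, and $\chi(y)=\chi_0:=(q-\lambda K)/2$ for $y\ge y_2$. This function is concave and nondecreasing. Cut $M$ into pieces $y\le y_3$ and treat each as an edge with $e+t=\mu y$. It suffices to show that $\sum(e+t-\lambda y)\ge2\chi_0$.

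A term with $y\le y_3$ is at least $\chi(y)$. A term with $y\ge y_3$ is at least $2\chi_0-\chi(K-y)\ge\chi_0$, because $e+t-\lambda y+\chi(K-y)$ is concave on $[y_3,y_4]$ and equals $2\chi_0$ at both ends. So if some $y\ge y_2$, its term is at least $2\chi_0-\chi(K-y)$, and the other terms add up to at least $\chi(K-y)$. If all $y<y_2$, the sum is at least $\chi_0K/y_2>2\chi_0$.

\medskip
\noindent{\bf 3. Degree 5.} Here $Z=L-x_3$. If $j\ge2$, then $Z\ge(j-1)x_3+p/0.1453$, so $C\ge3.377(j-1)+0.8p$. With $p\le2(j-1)t_0$ this gives $C-p\ge3$ and $p\le0.37C$. All assertions follow from these two bounds.

Let $j\le1$ and $\omega:=\sum(\xi-x_3)_+\le y_1$. Then $p=t_0\omega/y_1$ and $C\ge f(\omega)=e_1\omega/y_1$. Hence $p\le0.6743\,C$ and $p\le t_0$.

For $z\le x_1$ we use the first of these bounds and $C\ge0.1772z$. We get $C-p\ge0.057z$ and $C-0.617p\ge0.103z$. For $z\ge x_1$ we use $p\le t_0$. By concavity, $e(z)-t_0\ge0.057z$ on $[x_1,x_4]$ and $e(z)-0.617t_0\ge0.103z$ on $[x_1,x_3]$. Larger $z$ are covered by $C\ge\max(e_3,0.1044z)$. This proves (b), (c) and the first half of (a). The second half is proved in the same way, using $f(Z)$ and $0.1165Z$.

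For (d), note that $s\ge e_3-t_0>2.66$ if $Z\ge y_3$. Otherwise the slope of $f$ between $\omega$ and $Z$ is at least $(e_3-e_1)/(y_3-y_1)>0.115$. So $s\ge f(Z)-p\ge0.115(Z-\omega)+0.07\omega$, and $Z-\omega\ge(\sum\bar\xi-x_3)_+$.
\end{proof}

\subsection{Combinatorial properties of $G$}

\begin{cor}\label{comb}
For every choice of diagonals the following hold.
\begin{enumerate}
\item There are no large cells, so $G$ is a triangulation. All degrees are at least $5$, and the ends of a diagonal have degree at least $6$.
\item The $x$-values of the edges in the link of a vertex of degree $5$ add up to at least $x_3$.
\item Let $\deg v=6$. If $v$ lies on no diagonal, then $z_v+r_v\ge43$ and $z_v\ge42$. If $v$ lies on exactly one diagonal, then $z_v\ge x_4+4.9$.
\end{enumerate}
\end{cor}

\begin{proof}
1. Degrees below 5 are excluded by Propositions \ref{budget} and \ref{vert}. An end of a diagonal cannot have degree 5, since the other diagonal would leave it with degree 4.

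In a large cell the corners now add up to $\Theta$, so Proposition \ref{cell} gives $\sum\rho\ge90/\sqrt c>109$. Each vertex of the cell has $L_v\ge x_4+\sum\rho_+$ and hence $s_v\ge0.07\sum\rho_+$. The total surplus would exceed 7.

2. If the link contains a diagonal, use $x_4>x_3$. Otherwise add the upper bounds (\ref{ang}) around the vertex.

3. In the first case every corner is at least $\alpha-(y+y')/2$, so $\sum y\ge K$. By (\ref{six}), $z_v+r_v\ge K+q>43$. Also, either $r_v\le t_0$ or $z_v\ge2x_3$.

In the second case Proposition \ref{cell}(1) gives $1.44\sum y\ge K-y_4=y_1$, where the sum is over the five short edges. Now use $x\ge1.2y$ for $y\le y_1$.
\end{proof}

The next estimate will be applied at the poles.

\begin{prop}\label{pole}
Let $Q$ have degree $6$ and lie on no diagonal. Let $a_1,a_2,a_3$ be the $x$-values of three alternate edges at $Q$, and let $w$ be the sum of the other three $x$-values. Put
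$$U:=\sum_{i<j}(\bar a_i+\bar a_j-x_3)_+,\qquad\omega:=\sum_i(a_i-x_3)_+.$$
Then $s_Q+0.084(U+w)+0.12\,\omega\ge1.13+0.09L_Q$.
\end{prop}

\begin{proof}
Since $s_Q\ge0.09L_Q$, we may assume that $w\le x_3/2$. Put $g(x):=e+t-(e_3/y_3)y$. By (\ref{bal}),
$$s_Q\ge\sum_{\rm edges}g(x)-g(x_2)+0.09L_Q.$$
The function $g$ is concave on $[0,x_3]$ and on $[x_3,x_4]$, with $g(0)=g(x_3)=0$, $g(x_2)\approx0.6310$ and $g(x_4)>0.174$. So $g\ge0.042\min(x,x_3-x)$ on the first interval and $g\ge0.029(x-x_3)$ on the second. With $\varepsilon_i:=\bar a_i-x_3/2$ we get
$$s_Q\ge1.195-0.042\sum|\varepsilon_i|+0.042w+0.029\,\omega+0.09L_Q.$$
By Corollary \ref{comb}(3), $\eta:=(\sum\varepsilon_i)_-\le0.484+w+1.146\,\omega$. It remains to insert the bound $\sum|\varepsilon_i|\le2U+3\eta$. This bound is clear if the three signs agree. Otherwise it follows from
\begin{align*}
\varepsilon_1+\varepsilon_2-\varepsilon_3&=2(\varepsilon_1+\varepsilon_2)-\textstyle\sum\varepsilon_i,\\
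\varepsilon_1-\varepsilon_2-\varepsilon_3&=2(\varepsilon_1+\varepsilon_2)+2(\varepsilon_1+\varepsilon_3)-3\textstyle\sum\varepsilon_i.\qedhere
\end{align*}
\end{proof}

\section{Proof of Lemma 1}

Choose the diagonals in any way that creates no multiple edges. The triangulation $T$ is one such choice. We show that $G$ is isomorphic to $\Gamma^{(0)}$. In every other case we shall contradict Proposition \ref{budget}.

\medskip
\noindent{\bf 4.1. All degrees are 5 or 6.} Call a vertex of degree 5 {\it bad} if every edge of its link has an end of degree 5. Then three neighbours of degree 5 meet all edges of the link. By Corollary \ref{comb}(2) and Proposition \ref{vert}(c), their total surplus is at least
\begin{equation}\label{bad}
0.103x_3-3\cdot0.331>1.99 .
\end{equation}

Suppose that some vertex has degree at least 7. Its surplus is at least $2.7$, so no vertex is bad. Let each triangle divide a unit weight equally among its vertices of degree 5, if it has any. Write $*$ for a degree at least 6. The possible links of a vertex of degree 5 are
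$$(*,*,5,5,5),\ \ (*,*,*,5,5),\ \ (*,*,5,*,5),\ \ (*,*,*,*,5),\ \ (*,*,*,*,*),$$
and the vertex receives $8/3$, $10/3$, $3$, $4$, $5$ respectively. As no vertex is bad, a vertex of the first kind and its three neighbours of degree 5 form a component of the subgraph spanned by the vertices of degree 5. This component has two vertices of each of the first two kinds. So the average weight is at least 3, and at most $36/3=12$ vertices have degree 5. Euler's formula requires at least 13, a contradiction.

\medskip
\noindent{\bf 4.2. There are no bad vertices.} By 4.1, $G$ is dual to a fullerene with 36 vertices, that is, to a cubic polyhedron whose faces are pentagons and hexagons. Up to isomorphism, reflections included, there are exactly 15 such fullerenes \cite{FM,BD}.

Four of the duals are the graphs $\Gamma^{(i)}$, which have no bad vertices. They are distinct: their vertices of degree 5 span three diamonds (pairs of adjacent triangles), a diamond and an 8-cycle, a 12-cycle, and two 6-cycles.

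The other eleven are listed below in the spiral notation of \cite{FM}. The vertices are numbered $1,\ldots,20$ along a spiral, each new vertex being joined to its predecessor and to the earliest vertex whose degree is not yet full. The positions of the vertices of degree 6 then determine the graph. The second column gives the numbers of edges and of components of the subgraph spanned by the vertices of degree 5, and the number of bad vertices. It shows that the eleven graphs are distinct.
$$
\begin{array}{l|c|c|l}
\mbox{vertices of degree 6}&\mbox{invariants}&v&\mbox{neighbours of $v$ of degree 5}\\ \hline
6,7,8,9,10,11,14,17&16,2,3&20&15,16,19\\
6,7,8,9,10,11,15,18&15,2,4&20&16,17,19\\
6,7,9,10,11,12,14,15&18,2,4&20&16,17,18,19\\
6,8,9,10,11,12,13,15&16,2,4&20&16,17,18,19\\
4,6,7,8,9,12,18,20&13,1,2&14&13,15,19\\
4,6,7,8,10,12,15,18&14,1,3&20&14,17,19\\
4,6,7,9,10,12,13,16&16,1,4&20&14,17,19\\
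4,6,7,9,11,12,14,16&14,2,4&17&10,18,20\\
4,6,7,9,11,12,15,20&14,2,3&17&10,16,18\\
4,6,8,9,10,12,13,20&14,1,4&17&16,18,19\\
4,6,8,9,11,12,14,20&13,1,4&17&10,16,18
\end{array}
$$
In each row the vertex 1, whose link is $2,3,4,5,6$, and the vertex $v$ are bad, and they have no common neighbour of degree 5. By (\ref{bad}) the total surplus would exceed $3.98$. Hence $G$ is one of the $\Gamma^{(i)}$.

\medskip
\noindent{\bf 4.3. The case $G=\Gamma^{(3)}$.} All edges at the two apexes end in vertices of degree 5. By Corollary \ref{comb}(3) and Proposition \ref{vert}(a), the total surplus is at least $0.057\cdot84>4$.

\medskip
\noindent{\bf 4.4. The case $G=\Gamma^{(2)}$.} Let $a$ be one of the four ends of the two paths, and let $b$ be the next vertex of the path. Let $x,e,t$ be the values of the edge $ab$, and put $w:=z_a-x$. Let $x'$ be the value of the middle edge of the path, and put $\delta:=\min((x_3-x')_+,21.8)$. Then
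\begin{equation}\label{sb}
s_b\ge(e+t-e_2)_+-0.1034\,\delta .
\end{equation}
Indeed, $e+t-e_2<2.25$. So (\ref{sb}) holds if $x'<x_1$, and also if $p_b>0$, since then $s_b\ge0.09x_3$. Otherwise use $s_b\ge0$, $s_b\ge e+t+e(x')-q$ and $e(x')\ge e_3-0.1034\,\delta$.

The two vertices opposite to the middle edge are among $u_2,u_5,u_8,u_{11}$. If $u_i$ is one of them, all other edges of its link meet $u_{i-1}$ or $u_{i+1}$. So Corollary \ref{comb}(2) gives
$$\delta\le\min(z_{u_{i-1}},21.8)+\min(z_{u_{i+1}},21.8).$$
For $u=u_2,u_5,u_8,u_{11}$ we use $s_u\ge r_u+0.035z_u$. For the other eight vertices of the cycle, Proposition \ref{vert}(b) gives
$$s_u\ge r_u-0.383p_u+0.035z_u+0.068\min(z_u,21.8).$$
Add these twelve inequalities and $0.657$ times the four inequalities (\ref{sb}). The terms with $\delta$ are absorbed, since $0.657\cdot0.1034<0.068$. An edge with an end of degree 5 occurs in at least one $r_u$ and at most two $p_u$, so its $t$-value can be dropped. Therefore the total surplus is at least the sum, over the four ends, of
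$$V:=0.657(e+t-e_2)_++0.035w-0.766\,t .$$

If $ab$ is a diagonal, then $w\ge4.9$ and $V>0.98$. Otherwise $w\ge42-x$. The resulting lower bound for $V$ exceeds $0.979$ on $[0,x_2]$. It is concave on $[x_2,x_3]$ and on $[x_3,x_4]$, and it exceeds $1$ at $x_3$ and at $x_4$. So the total surplus exceeds $3.9$.

\medskip
\noindent{\bf 4.5. The poles.} Let $G$ be $\Gamma^{(0)}$ or $\Gamma^{(1)}$. If $B_i$ has degree 6, then flipping the edge $QB_i$ creates a bad vertex and no multiple edge. (For $QB_2$ the vertex $E_2$ becomes bad, and the other cases are symmetric.) By 4.2, $QB_i$ is not a diagonal. So the six triangles at $Q$ are cells.

Put $a_i:=x(QB_i)$ and $w:=\sum x(QA_i)$, and define $U,\omega$ as in Proposition \ref{pole}. Proposition \ref{vert}(d) gives
\begin{equation}\label{tips}
\sum_is_{A_i}\ge\min(2.66,\ 0.115U+0.14\,\omega).
\end{equation}
Together with Proposition \ref{pole} this yields
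\begin{equation}\label{W}
W:=s_Q+\sum_is_{A_i}+0.09w\ge\min(2.66,\ 1.13+0.031U).
\end{equation}
The same holds at $Q'$, where we use primes.

\medskip
\noindent{\bf 4.6. The case $G=\Gamma^{(1)}$.} Every edge $QA_i$ lies in the link of $B_2$ or $B_3$, so $s_{B_2}+s_{B_3}\ge0.09w$. Likewise $s_{B_2'}+s_{B_3'}\ge0.09w'$.

Apart from $QB_2$, $QB_3$, $Q'B_2'$, $Q'B_3'$, all edges in the links of $A_1,A_3,A_1',A_3'$ meet the set $\{B_1,B_1',F_1,E_3\}$ of vertices of degree 5. An edge lies in only two links. By Corollary \ref{comb}(2) and Proposition \ref{vert}(a), this set has surplus at least $Y+Y'$, where
$$Y:=0.0285\,(2x_3-\bar a_2-\bar a_3)\ge\max(0,\ 0.826-0.0285U).$$
By (\ref{W}), $W+Y>1.95$, and likewise $W'+Y'>1.95$. So the total surplus exceeds $3.9$.

\medskip
Thus $G$ is isomorphic to $\Gamma^{(0)}$. By 4.5, a diagonal could only be an edge $B_iB_i'$. The other choice of that diagonal would give $\Gamma^{(1)}$, which is impossible. So there are no diagonals, and $G=T$ has only short edges. \qed

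\section{Proof of Lemma 2}

Call $E_i,F_i$ the {\it middle} vertices and $A_i,A_i'$ the {\it tips}. We sort edges into types such as $EA$, $EB$, $EF$ and $AB$ according to the symmetries of $\Gamma^{(0)}$. For example, $F_iA_i'$ has type $EA$.

\medskip
\noindent{\bf 5.1. The belt is close to that of $P_{20}$.} Let $\Omega$ be the sum of the $x$-values of all edges of types $EA$, $EB$ and $EF$. Each edge of type $QA$, $EA$ or $EB$ lies in the link of some $B_i$ or $B_i'$. Use $s_v\ge0.09L_v$ at these six vertices and $s_v\ge0.057z_v$ at the middle vertices. We get
\begin{equation}\label{first}
W+W'+0.114\,\Omega<3.865 .
\end{equation}
Since $W,W'\ge1.13$, we have $\Omega<14.1$.

Suppose that $a_1\ge x_3$. Corollary \ref{comb}(2) at $A_2$ gives $\bar a_2+\bar a_3\ge x_3-\Omega>14.8$. So $U>14.8$, and $\sum s_{A_i}>1.7$ by (\ref{tips}). If $p_Q=0$, then
$$s_Q\ge e_3+e(x_3-\Omega)-q\ge1.26-0.085\,\Omega,$$
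and if $p_Q>0$, then $s_Q>2.6$. Both contradict (\ref{first}). By symmetry all $a_i$ and $a_i'$ are less than $x_3$.

Hence $\omega=0$, and every tip $A$ has $p_A=0$. So $f(Z_A)\le C_A\le s_A<2.735$. By concavity this implies $C_A\ge0.16Z_A$. Since $U\le\sum Z_{A_i}$, Proposition \ref{pole} now gives
$$W\ge1.13+0.09L_Q+0.475\sum_iC_{A_i}.$$

The only edge in the link of $E_i$ or $F_{i-1}$ that can have $x>x_3$ is $B_iB_i'$, because $\Omega<x_3$ and $C_A<e_3$. So these two vertices have the same value of $p$, which is at most $0.675$ times the smaller of their values of $C$. Their joint surplus is therefore at least $0.65\max(C_{E_i},C_{F_{i-1}})$.

Fix $i$ and drop it from the notation. Let $\Omega'$ be the sum of the $x$-values of all edges of types $EA$, $EB$ and $AB$. The edges of type $AB$ are counted in $L_Q+L_{Q'}$. Adding up the surplus once more, we find
\begin{equation}\label{loc}
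0.65(C_E+C_F)+0.475(C_A+C_{A'})+0.09\,\Omega'<1.605 .
\end{equation}
Put $a:=x(EA)$, $b:=x(FA)$ and $m:=x(EF)$. By (\ref{loc}) each is less than $x_1$, and $e\ge0.1772x$ in that range. So
\begin{equation}\label{abm}
0.289(a+b)+0.23m<1.605,\qquad a+b<5.6,\qquad m<7.
\end{equation}
Similarly, every edge of type $EB$ or $AB$ in the triangles at $E$ has $x<x_2$, where $e\ge0.161x$. Thus each edge of the five triangles at $E$, except $BB'$, contributes at least $0.166x$ to (\ref{loc}). Hence
\begin{equation}\label{ten}
\mbox{the $x$-values of these nine edges add up to less than $10$.}
\end{equation}

\medskip
\noindent{\bf 5.2. A separating great circle.} Let $O$ be the midpoint of $EF$. We estimate its distance to the great circle $BB'$. Put
$$g:=|OE|,\qquad\beta:=\angle FEA+\angle AEB,\qquad\beta':=\angle FEA'+\angle A'EB'.$$
By (\ref{der}), (\ref{ang}), (\ref{abm}) and (\ref{ten}),
$$d/2\le g<26.1,\qquad |EB|,|EB'|<54.2,\qquad|\beta-2\alpha|,|\beta'-2\alpha|<10,$$
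and $\angle BEB'>350-4\alpha>85$. The cosine rule gives
$$0.24<\cos|OB|,\ \cos|OB'|<0.47,\qquad\cos|BB'|<0.51.$$
Since $0.47\cdot0.51<0.24$, the triangle $OBB'$ has acute angles at $B$ and $B'$. So the point $J$ of the great circle $BB'$ nearest to $O$ is interior to the arc $BB'$.

A triangle whose sides have $x\le x_1$ has all angles between $60$ and $90$, by (\ref{ang}). For such triangles (\ref{mixed}) gives $|\partial_1\partial_2\theta_1|,|\partial_1\partial_3\theta_1|\le1.42$ in radian measure. We also have $\partial_2\partial_3\theta_1>0$ and $1.42\cdot0.674^2\cdot\pi/180<0.012$. Therefore
$$\angle FEA\ge\alpha+b-\tfrac12\bigl(y(EA)+y(EF)\bigr)-0.012\,b(a+m).$$
Apply (\ref{ang}) to $\angle AEB$, and use $y\le0.823x$ for $x\le x_1$. We obtain
\begin{equation}\label{nu}
\beta\ge2\alpha+\nu-\tfrac12y(EB),\qquad\nu:=b-0.823a-0.412m-0.012\,b(a+m).
\end{equation}
Define $\nu'$ in the same way from $A'$. By (\ref{abm}), $-4.6<\nu,\nu'<5.6$.

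Let $B_0,B_0'$ be the points at distance $d$ from $E$ whose directions make the angles $2\alpha+\nu$ and $2\alpha+\nu'$ with $EF$, on the sides of $A$ and $A'$. Let $\Lambda$ be the great circle through them. Its distance $h$ from $E$ is given by
$$\tan h=\tan d\cos\varphi,\qquad\varphi:=180-2\alpha-\tfrac12(\nu+\nu')\in(41,53).$$
Let $\varphi_B:=2\alpha+\nu+\varphi-\beta$ be the angle between $EB$ and the perpendicular from $E$ to $\Lambda$. By (\ref{nu}), $0<\varphi_B\le\varphi+\frac12y(EB)<58$. Moreover $\frac12y(EB)\le0.89(|EB|-d)$. The derivative of $\log\tan$ is at least 2, and $0.89\tan58^\circ<2$. Hence
$$\tan|EB|\cos\varphi_B\ge\tan d\cos\varphi,$$
with equality only if $B=B_0$. The same holds for $B'$.

So the arc $BB'$ lies in the closed hemisphere bounded by $\Lambda$ that does not contain $E$ and $O$. Let $H(E)$ be the distance from $O$ to $\Lambda$. As $J$ is interior to the arc,
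\begin{equation}\label{OJ}
|OJ|\ge H(E),\quad\mbox{with equality only if $B=B_0$ and $B'=B_0'$.}
\end{equation}

\medskip
\noindent{\bf 5.3. The inequality $H(E)+H(F)\ge120$.} With $\tau:=(\nu-\nu')/2$ we have
$$\sin H(E)=\cos g\sin h+\sin g\cos h\cos\tau .$$
Compare this with $\sin(g+h)$. By the concavity of the sine,
$$g+h-H(E)\le\frac{\pi}{360}\cdot\frac{\tau^2}{\cot g-\tan h}\le0.0096\,\tau^2,$$
because $\cot g>2.04$ and $\tan h\le\tan d<1.09$.

At $\varphi=180-2\alpha$ we have $h=h_0$ and $dh/d\varphi=-2k$, where $0.2611<k<0.2613$. For $0<\varphi<90$ we have, in radian measure,
$$\Bigl|\frac{d^2h}{d\varphi^2}\Bigr|=\frac{\tan h\,(1+2\tan^2d-\tan^2h)}{(1+\tan^2h)^2}\le\frac{3\sqrt3}{16}\,(1+2\tan^2d)<1.1 .$$
Hence $h\ge h_0+k(\nu+\nu')-0.0024(\nu+\nu')^2$. Also $g\ge d/2+0.32m$, since $d\ell/dx>0.64$ for $x\le x_1$. By (\ref{close}),
\begin{equation}\label{H}
H(E)\ge60+0.32m+k(\nu+\nu')-0.0048(\nu^2+\nu'^2).
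\end{equation}

The same construction at $F$ gives a number $H(F)$. It satisfies (\ref{H}) with $\tilde\nu,\tilde\nu'$ in place of $\nu,\nu'$, where $\tilde\nu$ arises from $\nu$ by exchanging $a$ and $b$. So $H(E)+H(F)\ge120+\Psi+\Psi'$, where
$$\Psi:=0.32m+k(\nu+\tilde\nu)-0.0048(\nu^2+\tilde\nu^2)$$
and $\Psi'$ is the same expression for the tip $A'$. With $s:=a+b$,
\begin{align*}
\nu+\tilde\nu&=0.177s-0.824m-0.024ab-0.012sm,\\
\nu^2+\tilde\nu^2&\le1.68(a^2+b^2)+0.68sm+0.34m^2.
\end{align*}
Therefore
$$\Psi\ge s\,(0.0462-0.0081s)+m\,(0.104-0.0065s-0.0017m).$$
Both brackets are positive by (\ref{abm}). Thus $H(E)+H(F)\ge120$, with equality only if $EFA$ and $EFA'$ are regular triangles of side $d$.

\medskip
\noindent{\bf 5.4. Closing the belt.} Let $O_i$ be the midpoint of $E_iF_i$. By (\ref{H}), $H(E_i)>55>|O_iE_i|$. So by (\ref{OJ}) the points $O_i$ and $E_i$ lie on the same side of the great circle $B_iB_i'$. Likewise $O_{i-1}$ and $F_{i-1}$ lie on the other side. Hence $|O_{i-1}O_i|\ge H(F_{i-1})+H(E_i)$. A spherical triangle has perimeter at most $360$, so
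$$360\ge|O_1O_2|+|O_2O_3|+|O_3O_1|\ge\sum_{i=1}^3\bigl(H(E_i)+H(F_i)\bigr)\ge360 .$$
Equality must therefore hold in 5.3 and in (\ref{OJ}) at all six middle vertices. In particular all the numbers $\nu$ vanish, and $B=B_0$, $B'=B_0'$.

So each middle vertex is surrounded by four regular triangles of side $d$ and one isosceles triangle with legs $d$ and apex angle $360-4\alpha$. These 24 triangles are connected through common edges in the same way as in $P_{20}$. They determine their 18 vertices up to isometry. This proves Lemma 2, and with it Theorem 1. \qed

\medskip
\noindent{\bf Remark.} The proof depends on the small total surplus in Proposition \ref{budget}, which reflects the high density of $P_{20}$. It does not settle the cases $16\le N\le19$ and $21\le N\le23$.

\end{document}
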